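\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Convexity of Entropy along $W_1$-geodesics\\ and curvature of transport rays: a direct proof}
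\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal Transport with the distance cost expresses Ricci curvature lower bounds in two ways: by convexity of the entropy along $W_1$-geodesics, and by one-dimensional curvature bounds on the transport rays of Lipschitz functions. Cavalletti, Gigli and Santarcangelo proved that the two resulting conditions, $\CD_1(K,N)$ and $\CD^1(K,N)$, agree on essentially non-branching spaces. In this note we derive their theorem directly from the definitions. We use neither the existence of $W_2$-optimal maps nor the localization of the measure contraction property, and we need no a priori regularity of the conditional measures.
\end{abstract}

\section{Introduction}

The $\CD(K,N)$ condition of Lott--Villani \cite{LV} and Sturm \cite{St} encodes a lower bound on the Ricci curvature and an upper bound on the dimension of a metric measure space. It does so through a convexity inequality for the R\'enyi entropy along $W_2$-geodesics.

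The distance cost leads to a condition of another kind. A $1$-Lipschitz function determines a family of geodesics, its transport rays, and one can ask that the conditional measures on these rays satisfy $\CD(K,N)$. This property was established by Klartag \cite{Kl} on manifolds and by Cavalletti--Mondino \cite{CMa} on essentially non-branching spaces. Cavalletti and Milman \cite{CMi} turned it into a definition, here called $\CD^1(K,N)$, and used it to prove the local-to-global property of $\CD(K,N)$. It also links the conditions obtained by replacing $W_2$ with $W_p$, $p>1$, see \cite{ACCMS}.

For $p=1$, Cavalletti, Gigli and Santarcangelo introduced the condition $\CD_1(K,N)$ of convexity along $W_1$-geodesics and obtained the following result.

\begin{theorem}[\cite{CGS}]\label{T:main}
Let $K\in\R$ and $N\in(1,\infty)$. On an essentially non-branching metric measure space $(X,\sfd,\mm)$ with $\mm(X)=1$ and $\supp\mm=X$, the conditions $\CD_1(K,N)$ and $\CD^1(K,N)$ are equivalent.
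\end{theorem}

The assumptions $N>1$ and $\supp\mm=X$ are part of the definition of $\CD^1(K,N)$ in \cite{CGS}. The proof given there, whose approach has since been followed in the Lorentzian setting \cite{Ak}, first deduces the measure contraction property $\MCP(K,N)$. It then invokes three substantial results:
\begin{itemize}
\item existence and uniqueness of $W_2$-optimal maps under $\MCP(K,N)$ \cite{CMb};
\item negligibility of the branching points of a transport set, with the construction of a measurable section of the rays \cite{Ca};
\item localization of $\MCP(K,N)$ \cite{BC,CMc}, which gives the conditional measures positive, locally Lipschitz densities.
\end{itemize}
The entropy inequality then compares suprema and infima of these densities over families of rays, and Lusin's theorem is used to pass to a single ray.

In this note we give a proof that needs none of the three results, nor the last argument. It rests on two observations.

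The first is that one should contract mass towards a \emph{closed set} rather than a point. Either curvature condition provides such contractions (Lemma \ref{L:contr}). Sending every point to a nearest point of the set is automatically $W_2$-optimal, however the geodesics are cut and rejoined. Essential non-branching therefore applies at once, and shows that nearest points are almost everywhere unique. For the level sets of a Lipschitz function, this is the partition into rays.

The second is that the entropy inequality should be tested on normalized restrictions of the \emph{conditional measures} themselves, rather than of the length measure on the rays. Both sides are then integrals over an arbitrary set of rays, so a Brunn--Minkowski inequality holds on almost every ray. On the real line this inequality gives both the existence of a density and its concavity.

Several ingredients are borrowed. Forcing two transports to overlap in order to produce branching is the method of \cite{Gi,RS,CH,CMb}, and the statements of Proposition \ref{P:near} and Corollary \ref{C:rays} also follow from \cite{CMb,Ca}. For a one-point target, versions of Lemma \ref{L:contr} are in \cite{CGS,CMi}. Transporting intervals along a family of rays and then optimizing their lengths comes from \cite{CMa}. For $K=0$, Lemma \ref{L:line} is essentially due to Borell \cite{Bo}. Finally, once the rays are available, we prove $\CD_1(K,N)$ by gluing one-dimensional transports, as \cite{CGS} does. All these steps are proved below. Apart from general measure theory, we quote only the classical facts stated in Section \ref{S:back}.

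\section{Background material}\label{S:back}

Throughout, $(X,\sfd)$ is complete and separable, $\mm$ is a Borel probability measure with full support, $K\in\R$ and $N\in(1,\infty)$. We write $\Geo(X)$ for the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$. For a measure $\nu$ on $\Geo(X)$, we denote by $\nu_t$ its image under $\gamma\mapsto\gamma_t$.

A \emph{plan} is a probability measure $\nu$ on $\Geo(X)$. It is \emph{$W_p$-optimal} if $\int\sfd(\gamma_0,\gamma_1)^p\,d\nu=W_p(\nu_0,\nu_1)^p<\infty$. By the triangle inequality, optimality is preserved when all geodesics are restricted to a fixed subinterval and reparametrized on $[0,1]$.

\begin{definition}[\cite{RS}]\label{D:enb}
The space is \emph{essentially non-branching} if each $W_2$-optimal plan between absolutely continuous measures with finite second moment is concentrated on a set in which no two distinct geodesics agree on an interval $[0,s]$, $s>0$.
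\end{definition}

If the absolutely continuous part of a probability measure $\mu$ is $\rho\mm$, we set
\[
\E_N(\mu):=\int_X\rho^{1-1/N}\,d\mm ,
\]
so that $-\E_N$ is the R\'enyi entropy. On measures supported in a fixed compact set, $\E_N$ is weakly upper semicontinuous \cite[II, Lemma 1.1]{St}. We shall often use H\"older's inequality in the following form, valid for any reference measure:
\begin{equation}\label{E:holder}
\int_A\rho^{1-1/N}\,d\mm\le\Big(\int_A\rho\,d\mm\Big)^{1-1/N}\mm(A)^{1/N}.
\end{equation}

\subsection{$L^1$-Optimal Transport}\label{Ss:L1}

For a $1$-Lipschitz function $u:X\to\R$, the closed set
\[
\Gamma_u:=\{(x,y): u(x)-u(y)=\sfd(x,y)\}
\]
is a partial order on $X$. Let $R(x):=\{y:|u(x)-u(y)|=\sfd(x,y)\}$ be the set of points comparable with $x$. The \emph{transport set} $\T_u:=\{x:R(x)\ne\{x\}\}$ is analytic, hence $\mm$-measurable. The restriction of $u$ to a chain is an isometry, and a geodesic with comparable endpoints is a chain.

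As in \cite[Definition 7.7]{CMi}, a \emph{transport ray} is a maximal chain that $u$ maps onto a closed interval of positive, possibly infinite, length. We call $u(x)$ the \emph{level} of $x$.

Let $\mu_0,\mu_1$ have finite first moment. Every coupling costs at least $\int u\,d(\mu_0-\mu_1)$, with equality exactly when it is concentrated on $\Gamma_u$. Thus, if one coupling is concentrated on $\Gamma_u$, the $W_1$-optimal couplings are precisely those concentrated on $\Gamma_u$. By Kantorovich duality there always is a $1$-Lipschitz $u$ for which this happens \cite[Theorem 5.10]{Vi}.

On the real line we need the change of variables formula \cite[Lemma 5.5.3]{AGS}. A strictly increasing function $r$ on a bounded interval pushes $\Leb$ to an absolutely continuous measure if and only if $r'>0$ a.e. In that case the density at $r(s)$ is $1/r'(s)$ for a.e.\ $s$.

\subsection{Curvature-Dimension conditions}

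For $n>0$ let $\mathsf s$ solve $\mathsf s''+\frac Kn\mathsf s=0$ with $\mathsf s(0)=0$, $\mathsf s'(0)=1$. The distortion coefficients are
\[
\sigma^{(t)}_{K,n}(\theta):=\frac{\mathsf s(t\theta)}{\mathsf s(\theta)},\qquad
\tau^{(t)}_{K,N}(\theta):=t^{1/N}\sigma^{(t)}_{K,N-1}(\theta)^{1-1/N},
\]
where $\sigma^{(t)}_{K,n}(0):=t$, and $\sigma^{(t)}_{K,n}(\theta):=\infty$ if $K\theta^2\ge n\pi^2$. Concavity of the sine on $[0,\pi]$ and the bounds $x\le\sinh x\le xe^x$ give
\begin{equation}\label{E:kappa}
\sigma^{(t)}_{K,N-1}(\theta),\ \tau^{(t)}_{K,N}(\theta)\ \ge\ t\kappa_D\quad\text{for }\theta\le D,
\qquad \kappa_D:=e^{-D\sqrt{|K|/(N-1)}}.
\end{equation}

\begin{definition}[\cite{CGS}]\label{D:lower}
The space satisfies $\CD_1(K,N)$ if any two probability measures $\rho_0\mm$, $\rho_1\mm$ with finite first moment are joined by a $W_1$-optimal plan $\nu$ such that, for all $t\in[0,1]$ and $N'\ge N$, we have $\nu_t\ll\mm$ and
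\begin{equation}\label{E:CD}
\E_{N'}(\nu_t)\ge\int\Big[\tau^{(1-t)}_{K,N'}(\sfd(\gamma_0,\gamma_1))\rho_0(\gamma_0)^{-\frac1{N'}}
+\tau^{(t)}_{K,N'}(\sfd(\gamma_0,\gamma_1))\rho_1(\gamma_1)^{-\frac1{N'}}\Big]\,d\nu(\gamma).
\end{equation}
\end{definition}

The classical $\CD(K,N)$ condition asks for the same inequality along $W_2$-geodesics. We meet it only on intervals, where it has the following well-known description.

\begin{remark}[{see \cite[Appendix A]{CMi}}]\label{R:line}
A probability measure whose support is a nondegenerate interval $I\subset\R$ satisfies $\CD(K,N)$ if and only if it has a density $h$ with
\begin{equation}\label{E:ode}
\big(h^{\frac1{N-1}}\big)''+\frac K{N-1}\,h^{\frac1{N-1}}\le0
\end{equation}
as distributions in the interior of $I$. In that case $h$ can be taken positive and continuous in the interior. Moreover, for interior points $r_0,r_1$, for $t\in[0,1]$ and for every $N'\ge N$,
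\begin{equation}\label{E:conc}
h((1-t)r_0+tr_1)^{\frac1{N'-1}}\ge
\sigma^{(1-t)}_{K,N'-1}(|r_0-r_1|)\,h(r_0)^{\frac1{N'-1}}+\sigma^{(t)}_{K,N'-1}(|r_0-r_1|)\,h(r_1)^{\frac1{N'-1}}.
\end{equation}
\end{remark}

\begin{definition}[\cite{CMi,CGS}]\label{D:upper}
The space satisfies $\CD^1(K,N)$ if for every $1$-Lipschitz $u$ there are a family of transport rays $\{X_\alpha\}_{\alpha\in Q}$ and a disintegration
\begin{equation}\label{E:dis}
\mm\llcorner_{\T_u}=\int_Q\mm_\alpha\,\qq(d\alpha)
\end{equation}
such that, for $\qq$-a.e.\ $\alpha$, $\mm_\alpha$ is a probability measure with support $X_\alpha$ and $(X_\alpha,\sfd,\mm_\alpha)$ satisfies $\CD(K,N)$.
\end{definition}

In \cite{CMi} this condition is called $\CD^1_{Lip}(K,N)$. It is understood that $Q$ is a standard Borel space, that $\alpha\mapsto\mm_\alpha$ is Borel, and that different indices label different rays. The rays are allowed to intersect. We freely discard $\qq$-null sets of indices.

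We always use $u$ as the coordinate on the rays, and write
\[
I_\alpha:=u(X_\alpha),\qquad\lambda_\alpha:=u_\sharp\mm_\alpha .
\]
Under $\CD^1(K,N)$ we let $h_\alpha$ be the density of $\lambda_\alpha$, and $g(\alpha,r)$ the point of $X_\alpha$ of level $r\in I_\alpha$. The map $g$ is Borel: for each $z\in X$, the number $\sfd(z,g(\alpha,r))$ is the limit of the $\mm_\alpha$-averages of $\sfd(z,\cdot)$ over $\{|u-r|<1/n\}$.

\section{Equivalence of the two conditions}

We first construct the partition into rays, under either curvature condition. The two implications of Theorem \ref{T:main} are then proved in turn.

\subsection{Nearest points and transport rays}

For a nonempty closed set $F\subset X$ let $\sfd_F:=\sfd(\cdot,F)$, and let
\[
G_F:=\{\gamma\in\Geo(X):\gamma_1\in F,\ \sfd(\gamma_0,\gamma_1)=\sfd_F(\gamma_0)\}
\]
be the set of shortest paths to $F$. Every boundedly supported plan $\nu$ on $G_F$ is $W_2$-optimal, because moving $\nu_0$ into $F$ costs at least $\int\sfd_F^2\,d\nu_0$.

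\begin{lemma}\label{L:contr}
Assume $\CD_1(K,N)$ or $\CD^1(K,N)$. Then $X$ is proper and geodesic. Moreover, if $A$ is compact with $\mm(A)>0$ and $F$ is closed and nonempty, there are a plan $\nu$ on $G_F$ and a constant $c>0$ such that
\begin{equation}\label{E:contr}
\nu_0=\frac{\mm\llcorner_A}{\mm(A)},\qquad \E_N(\nu_t)\ge c\,(1-t)\quad\text{for all }t\in[0,1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $F$ is compact. Fix $D\ge\diam(A\cup F)+1$ and put $c:=\kappa_D\,\mm(A)^{1/N}$. For each $\ve\in(0,1)$ we construct a plan $\nu^\ve$ satisfying \eqref{E:contr} and
\begin{equation}\label{E:approx}
\sfd_F(\gamma_1)<\ve\quad\nu^\ve\text{-a.e.},\qquad
\int\big[\sfd(\gamma_0,\gamma_1)-\sfd_F(\gamma_0)\big]\,d\nu^\ve\le2\ve .
\end{equation}

Assume $\CD_1(K,N)$. Send each point of $A$ to a nearest point $y$ of a finite $\ve$-net of $F$, and spread its mass over $B_\ve(y)$ proportionally to $\mm$. This carries $\mm\llcorner_A/\mm(A)$ to an absolutely continuous measure. Let $\nu^\ve$ be the plan given by Definition \ref{D:lower} for these two measures. Optimality gives \eqref{E:approx}. Dropping the second summand in \eqref{E:CD} and using \eqref{E:kappa} gives \eqref{E:contr}.

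Assume $\CD^1(K,N)$, and take $u=\sfd_F$, so that $X\setminus F\subset\T_u$. Each ray has a lowest point. This point lies in $F$, since otherwise a nearest point of $F$ could be added to the chain. Hence $\min I_\alpha=0$. Letting $r_1\downarrow0$ in \eqref{E:conc} we get
\[
h_\alpha((1-t)r)\ge((1-t)\kappa_D)^{N-1}h_\alpha(r)\qquad\text{for a.e. }r\in I_\alpha\cap[0,D].
\]
Decompose the mass of $A\setminus F$ by \eqref{E:dis} and move it along the geodesics $t\mapsto g(\alpha,(1-t)r)$. Leave $A\cap F$ at rest. After normalization this is a plan $\nu^\ve$ on $G_F$, independent of $\ve$. Since $r\mapsto(1-t)r$ has derivative $1-t$, the last inequality gives $\nu^\ve_t\le(c(1-t))^{-N}\mm$, and \eqref{E:contr} follows.

The rest of the proof is the same in both cases. Fix $A$ and take $F=\{x\}$, with $x$ ranging in a bounded set, so that one value of $D$ serves for all $x$. For $1-t=\ve/D$ the measure $\nu^\ve_t$ is concentrated on $B_{2\ve}(x)$. By \eqref{E:holder} and \eqref{E:contr}, $\mm(B_{2\ve}(x))\ge(c\ve/D)^N$. As $\mm$ is finite, bounded sets are totally bounded, and $X$ is proper.

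For any compact $F$, the plans $\nu^\ve$ now live on one compact subset of $\Geo(X)$, by Arzel\`a--Ascoli. Let $\nu$ be a weak limit point as $\ve\to0$. It is concentrated on $G_F$ by \eqref{E:approx}, and it satisfies \eqref{E:contr} by upper semicontinuity. A closed $F$ can be replaced by its intersection with a large closed ball. Finally, the choice $A\subset B_{1/n}(x)$, $F=\{y\}$ yields geodesics that subconverge to one from $x$ to $y$.
\end{proof}

From now on $X$ is essentially non-branching and satisfies $\CD_1(K,N)$ or $\CD^1(K,N)$. Definition \ref{D:enb} is invoked only in the next proof.

\begin{proposition}\label{P:near}
If $F$ is closed and nonempty, then $\mm$-a.e.\ point has exactly one nearest point in $F$.
\end{proposition}

\begin{proof}
Nearest points exist by properness. Two distinct ones lie in disjoint closed balls taken from a fixed countable family. It is therefore enough to prove that $\{\sfd_{F_1}=\sfd_{F_2}=\sfd_F\}$ is negligible whenever $F_1,F_2\subset F$ are nonempty, compact and disjoint. Suppose instead that this set contains a compact $A$ with $\mm(A)>0$. Put $D:=\max_A\sfd_F$, and fix $t\in(0,1)$ with $2(1-t)D<\dist(F_1,F_2)$.

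\smallskip
{\bf Step 1.} Two transports leaving $A$.\\
Take the plan of Lemma \ref{L:contr} for $A$ and $F_1$. Its marginal at time $t$ has a nonzero absolutely continuous part. Discard the geodesics that at time $t$ lie in a null set carrying the singular part. What remains is a nonzero measure $\eta^1$ on $G_{F_1}$ with $\eta^1_0\ll\mm\llcorner_A$ and $\eta^1_t\ll\mm$. Replace $A$ by a compact subset of positive measure on which the density of $\eta^1_0$ is positive. Then repeat both operations with $F_2$. For the final set $A$ we have measures $\eta^i$ on $G_{F_i}$ with
\[
\mm\llcorner_A\ll\eta^i_0,\qquad\eta^i_t\ll\mm,\qquad i=1,2.
\]

{\bf Step 2.} A transport passing through $A$.\\
Take the plan $\nu$ of Lemma \ref{L:contr} for this $A$ and for $F$, and let $\rho_s\mm$ be the absolutely continuous part of $\nu_s$. Since $\nu_s$ is concentrated on $\{\sfd_A\le sD\}$, \eqref{E:holder} gives
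\[
c(1-s)\le\int_A\rho_s^{1-1/N}\,d\mm+\mm(\{0<\sfd_A\le sD\})^{1/N}.
\]
The last term tends to $0$ with $s$, so the integral is positive for some $s\in(0,1)$. Restricting and normalizing $\nu$, we get a plan $\eta$ on $G_F$ with $\eta_0\ll\mm\llcorner_A$ and $\eta_s\ll\mm\llcorner_A$.

\smallskip
{\bf Step 3.} Branching.\\
Choose $\gamma$ at random with law $\eta$. Given $\gamma$, choose $\gamma^i$, for $i=1,2$, according to $\eta^i$ conditioned to start at $\gamma_s$. Since $\eta_s\ll\eta^i_0$, this is well defined and the law of $\gamma^i$ is absolutely continuous with respect to $\eta^i$.

Let $\zeta^i$ follow $\gamma$ on $[0,s]$ and then run through $\gamma^i$ during $[s,1]$. As $\gamma_s\in A$, the length of $\gamma^i$ is
\[
\sfd_{F_i}(\gamma_s)=\sfd_F(\gamma_s)=(1-s)\,\sfd_F(\gamma_0).
\]
Thus $\zeta^i$ goes from $\gamma_0$ to $F$ at constant speed $\sfd_F(\gamma_0)$, that is, $\zeta^i\in G_F$. Hence the average of the laws of $\zeta^1$ and $\zeta^2$ is $W_2$-optimal. So is its restriction to the time interval $[0,s+(1-s)t]$.

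The restricted curves have endpoints $\gamma_0$ and $\gamma^i_t$, whose laws are absolutely continuous. Almost surely the two curves agree on $[0,s]$, while $\gamma^1_t\ne\gamma^2_t$ because $\sfd_{F_i}(\gamma^i_t)\le(1-t)D$. This contradicts Definition \ref{D:enb}.
\end{proof}

Fix a dense sequence $(z_k)_{k\ge1}$ in $X$. A nonempty closed set $Y$ is determined by its \emph{label} $(\sfd(z_k,Y))_k\in\R^\N$. Given a $1$-Lipschitz $u$, let $f(x)$ be the label of $R(x)$. Since $\Gamma_u$ is closed and $X$ is proper, each coordinate of $f$ is lower semicontinuous. So $f:X\to\R^\N$ is Borel, and it will serve as the quotient map.

\begin{corollary}\label{C:rays}
For every $1$-Lipschitz $u$ there is a Borel set $T\subset\T_u$ with $\mm(\T_u\setminus T)=0$ such that, for $x\in T$, the set $R(x)$ is a transport ray and is the only one through $x$. In particular,
\begin{equation}\label{E:same}
x,y\in T,\quad y\in R(x)\qquad\Longrightarrow\qquad f(x)=f(y).
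\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{P:near} we can choose $T$ so that each $x\in T$ has a unique nearest point in every nonempty level set $\{u=b\}$ with $b$ rational. Any $y\in R(x)$ is nearest to $x$ within its own level set. Hence $R(x)$ has at most one point of each rational level.

Geodesics from $x$ to points of $R(x)$ stay in $R(x)$. If two of them both descend, or both ascend, they agree at their common rational levels, so by continuity one contains the other. Points of $R(x)$ on opposite sides of $x$ are comparable by transitivity. Thus $R(x)$ is a chain. It is closed, connected and not a point, so $u$ maps it onto a nondegenerate closed interval. Finally, it contains every chain through $x$.
\end{proof}

\subsection{$\CD_1(K,N)\implies\CD^1(K,N)$}

Assume $\CD_1(K,N)$ and fix a $1$-Lipschitz $u$ with $\mm(\T_u)>0$, the other case being trivial. Disintegrate $\mm\llcorner_T$ with respect to the Borel map $f$ \cite[Theorem 5.3.1]{AGS}. This gives \eqref{E:dis}, with $\qq=f_\sharp(\mm\llcorner_T)$, a Borel set $Q\subset\R^\N$ of full $\qq$-measure, and probability measures $\mm_\alpha$ concentrated on $T\cap f^{-1}(\alpha)$. By Corollary \ref{C:rays}, each $\alpha\in Q$ is the label of a ray $X_\alpha$, and $\mm_\alpha(X_\alpha)=1$. We have to show that for a.e.\ $\alpha$ the measure $\lambda_\alpha$ has support $I_\alpha$ and satisfies $\CD(K,N)$.

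Below, a \emph{rational interval} is a bounded open interval with rational endpoints.

\smallskip
{\bf Step 1.} The support of $\lambda_\alpha$.\\
For a rational interval $J$ and a rational number $b\in J$, put
\[
Z:=\{\alpha:\lambda_\alpha(J)=0\},\qquad S:=\{x\in T\cap f^{-1}(Z):b\in u(R(x))\}.
\]
We claim that $\mm(S)=0$. We may assume that $F:=\{u=b\}$ is nonempty. Then $b\in u(R(x))$ means $\sfd_F(x)=|u(x)-b|$. So $S$ is Borel, and a geodesic of $G_F$ starting at $x\in S$ runs in $R(x)$.

If $\mm(S)>0$, apply Lemma \ref{L:contr} to $F$ and a compact $A\subset S$ of positive measure. For $t$ close to $1$ we have $u(\gamma_t)\in J$ for $\nu$-a.e.\ $\gamma$. By \eqref{E:same}, $\nu_t$ is then concentrated on
\[
(\T_u\setminus T)\cup\big(T\cap f^{-1}(Z)\cap u^{-1}(J)\big).
\]
This set is negligible by the definition of $Z$, contradicting $\E_N(\nu_t)>0$. The claim follows.

Consequently, for a.e.\ $\alpha$ some point of $T\cap f^{-1}(\alpha)$ lies in none of the countably many sets $S$. For such $\alpha$ we have $\lambda_\alpha(J)>0$ whenever $J$ contains a rational point of $I_\alpha$. Hence $\supp\lambda_\alpha=I_\alpha$.

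\smallskip
{\bf Step 2.} Brunn--Minkowski inequality on the rays.\\
For disjoint bounded open intervals $J_0,J_1$ write
\[
J_{1/2}:=\tfrac12(J_0+J_1),\qquad
\tau(J_0,J_1):=\inf\big\{\tau^{(1/2)}_{K,N}(|r_0-r_1|):r_0\in J_0,\ r_1\in J_1\big\}.
\]
We claim that, for a.e.\ $\alpha$, the measure $\lambda=\lambda_\alpha$ satisfies
\begin{equation}\label{E:BM}
\lambda(J_{1/2})^{\frac1N}\ge\tau(J_0,J_1)\Big(\lambda(J_0)^{\frac1N}+\lambda(J_1)^{\frac1N}\Big)
\end{equation}
for all disjoint rational intervals $J_0,J_1$ of positive $\lambda$-measure.

By countability we may fix the two intervals, with $J_0$ to the right of $J_1$. Let $C\subset Q$ be any Borel set with $\qq(C)>0$ on which both $\lambda_\alpha(J_i)$ are positive and the first coordinate $\sfd(z_1,X_\alpha)$ is bounded. Define
\[
\mu_{i,\alpha}:=\frac{\mm_\alpha\llcorner_{u^{-1}(J_i)}}{\lambda_\alpha(J_i)},\qquad
\mu_i:=\frac1{\qq(C)}\int_C\mu_{i,\alpha}\,\qq(d\alpha),\qquad i=0,1.
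\]
The probability measure $\mu_i$ has bounded support. Its density is $1/(\qq(C)\lambda_{f(x)}(J_i))$ on $T\cap f^{-1}(C)\cap u^{-1}(J_i)$ and zero elsewhere. Therefore
\begin{equation}\label{E:ends}
\E_N(\mu_i)=\qq(C)^{\frac1N-1}\int_C\lambda_\alpha(J_i)^{\frac1N}\,\qq(d\alpha).
\end{equation}

The average over $C$ of $\mu_{0,\alpha}\otimes\mu_{1,\alpha}$ is a coupling of $\mu_0$ and $\mu_1$ concentrated on $\Gamma_u$. By Section \ref{Ss:L1}, the plan $\nu$ of Definition \ref{D:lower} then satisfies $(\gamma_0,\gamma_1)\in\Gamma_u$ almost surely. Hence $\gamma_{1/2}\in R(\gamma_0)$ and $u(\gamma_{1/2})\in J_{1/2}$.

Since $\nu_{1/2}=\rho\mm$ is absolutely continuous, $\gamma_{1/2}\in T$ almost surely, and $f(\gamma_{1/2})=f(\gamma_0)$ by \eqref{E:same}. So $f_\sharp\nu_{1/2}=f_\sharp\mu_0$, which says that $\int\rho\,d\mm_\alpha=\mathbf 1_C(\alpha)/\qq(C)$ for a.e.\ $\alpha$. Applying \eqref{E:holder} to each $\mm_\alpha$, we find
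\begin{equation}\label{E:mid}
\E_N(\nu_{1/2})\le\qq(C)^{\frac1N-1}\int_C\lambda_\alpha(J_{1/2})^{\frac1N}\,\qq(d\alpha).
\end{equation}

On the other hand, \eqref{E:CD} gives $\E_N(\nu_{1/2})\ge\tau(J_0,J_1)(\E_N(\mu_0)+\E_N(\mu_1))$. Together with \eqref{E:ends} and \eqref{E:mid}, this is \eqref{E:BM} integrated over $C$. Since $C$ is arbitrary, the claim follows.

\smallskip
{\bf Step 3.} From Brunn--Minkowski to $\CD(K,N)$.\\
The next lemma completes the proof of the implication.

\begin{lemma}\label{L:line}
Let $\lambda$ be a probability measure on $\R$ whose support is a nondegenerate interval $I$. If \eqref{E:BM} holds for all disjoint rational intervals meeting $I$, then $\lambda$ satisfies $\CD(K,N)$.
\end{lemma}

\begin{proof}
By approximation from inside, \eqref{E:BM} also holds for intervals with real endpoints.

Fix $\delta>0$ with $4\delta<\Leb(I)$, and let $r\in I$. One of the points $r\pm2\delta$ lies in $I$, say $r+2\delta$. Let $J$ be the open interval with centre $r$ and length $\ve<\delta$. For $s\in[\delta/2,\delta]$, apply \eqref{E:BM} to $J$ and $J+2s$. By \eqref{E:kappa} we get $\lambda(J+s)\ge(\kappa_{3\delta}/2)^N\lambda(J)$, and so
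\[
\ve=\int_\R\lambda(J+s)\,ds\ge\frac\delta2\Big(\frac{\kappa_{3\delta}}2\Big)^N\lambda(J).
\]
The constant does not depend on $r$ or $\ve$. Thus $\lambda$ has a bounded density $h$. Put $w:=h^{1/(N-1)}$.

Let $s>0$ be small and let $r,r\pm s\in I$ be Lebesgue points of $h$. Apply \eqref{E:BM} to the intervals with centres $r\pm s$ and lengths $\ve L_\pm$, where $L_\pm>0$. Dividing by $\ve^{1/N}$ and letting $\ve\to0$ gives
\[
\Big(\frac{L_++L_-}2\,h(r)\Big)^{\frac1N}\ge\tau^{(1/2)}_{K,N}(2s)\Big[\big(L_+h(r+s)\big)^{\frac1N}+\big(L_-h(r-s)\big)^{\frac1N}\Big].
\]
Now let $L_\pm\downarrow w(r\pm s)$. The bracket tends to $w(r+s)+w(r-s)$, and we obtain
\[
w(r+s)+w(r-s)\le\frac{w(r)}{\sigma^{(1/2)}_{K,N-1}(2s)}=\Big(2-\frac{K}{N-1}s^2+O(s^4)\Big)w(r).
\]
For each small $s$, this holds for a.e.\ $r$ with $r\pm s\in I$. Subtract $2w(r)$, divide by $s^2$, and integrate against a nonnegative test function supported in the interior of $I$. In the limit $s\to0$ we get \eqref{E:ode}, and Remark \ref{R:line} applies.
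\end{proof}

\subsection{$\CD^1(K,N)\implies\CD_1(K,N)$}

Assume $\CD^1(K,N)$, and let $\mu_i=\rho_i\mm$, $i=0,1$, be probability measures with finite first moment. Choose a $1$-Lipschitz $u$ and a coupling $\pi$ of $\mu_0,\mu_1$ concentrated on $\Gamma_u$. Take the disintegration \eqref{E:dis} given by Definition \ref{D:upper}, and $T$, $f$ as in Corollary \ref{C:rays}.

The map sending $\alpha$ to the label of $X_\alpha$ is injective. It is Borel, since $\sfd(z,X_\alpha)<r$ if and only if $\mm_\alpha(B_r(z))>0$. An injective Borel map between standard Borel spaces is an isomorphism onto a Borel set \cite[Corollary 15.2]{Ke}, so we may identify each index with its label. By Corollary \ref{C:rays} we then have $f=\alpha$ $\mm_\alpha$-a.e., for a.e.\ $\alpha$.

\smallskip
{\bf Step 1.} Construction of the plan.\\
For $\pi$-a.e.\ $(x,y)$, either $x=y\notin\T_u$, or $x,y\in T$. In the second case $f(x)=f(y)$ by \eqref{E:same}, and $u(x)\ge u(y)$. It follows that $\rho_0=\rho_1$ a.e.\ outside $\T_u$. It also follows that, for Borel $C\subset Q$ and $r\in\R\cup\{+\infty\}$,
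\[
\mu_0\big(T\cap f^{-1}(C)\cap\{u\le r\}\big)\le\mu_1\big(T\cap f^{-1}(C)\cap\{u\le r\}\big),
\]
with equality for $r=+\infty$. Let $C$ vary, and take $r$ rational or $+\infty$. We find that, for a.e.\ $\alpha$, the continuous functions $\Phi_{i,\alpha}(r):=\int_{\{u\le r\}}\rho_i\,d\mm_\alpha$ satisfy $\Phi_{0,\alpha}\le\Phi_{1,\alpha}$ and have the same finite limit $a_\alpha$ at $+\infty$.

For $0<s<a_\alpha$ define, omitting $\alpha$ from the notation,
\[
r_i(s):=\inf\{r:\Phi_{i,\alpha}(r)\ge s\},\qquad r_t:=(1-t)r_0+tr_1 .
\]
These functions are Borel in $(\alpha,s)$, strictly increasing in $s$, and take values in the interior of $I_\alpha$. Moreover $r_0\ge r_1$, and $r_i$ pushes $\Leb\llcorner_{(0,a_\alpha)}$ to $u_\sharp(\rho_i\mm_\alpha)$.

Let $\nu$ be the sum of two measures on $\Geo(X)$. The first is the image of $ds\,\qq(d\alpha)$ under the map sending $(\alpha,s)$ to the geodesic $\gamma_t=g(\alpha,r_t(s))$. The second is $\mu_0\llcorner_{X\setminus\T_u}$, placed on constant geodesics. Then $\nu$ is a plan from $\mu_0$ to $\mu_1$ with $(\gamma_0,\gamma_1)\in\Gamma_u$ almost surely, so it is $W_1$-optimal.

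\smallskip
{\bf Step 2.} The entropy inequality.\\
Fix $t\in[0,1]$ and $N'\ge N$. By the change of variables formula of Section \ref{Ss:L1}, $r_0'$ and $r_1'$ are positive a.e., hence so is $r_t'$. The same formula and the positivity of $h_\alpha$ show that the image of $ds$ under $g(\alpha,r_t(\cdot))$ is absolutely continuous with respect to $\mm_\alpha$. Therefore $\nu_t=\rho_t\mm$ for some density $\rho_t$. By uniqueness of the disintegration with respect to $f$, that image equals $\rho_t\mm_\alpha$ for a.e.\ $\alpha$. Hence
\[
\rho_t(\gamma_t)^{-1}=r_t'(s)\,h_\alpha(r_t(s))\qquad\text{for a.e. }(\alpha,s),
\]
and the same holds at times $0$ and $1$.

Put $\theta:=r_0-r_1=\sfd(\gamma_0,\gamma_1)$. By \eqref{E:conc} and H\"older's inequality for sums of two terms,
\begin{align*}
\rho_t(\gamma_t)^{-\frac1{N'}}
&\ge\big((1-t)r_0'+tr_1'\big)^{\frac1{N'}}
\Big(\sigma^{(1-t)}_{K,N'-1}(\theta)h_\alpha(r_0)^{\frac1{N'-1}}+\sigma^{(t)}_{K,N'-1}(\theta)h_\alpha(r_1)^{\frac1{N'-1}}\Big)^{1-\frac1{N'}}\\
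&\ge\tau^{(1-t)}_{K,N'}(\theta)\,\rho_0(\gamma_0)^{-\frac1{N'}}+\tau^{(t)}_{K,N'}(\theta)\,\rho_1(\gamma_1)^{-\frac1{N'}}.
\end{align*}
On the constant geodesics outside $\T_u$ the first and last expressions are equal, since there $\rho_t=\rho_0=\rho_1$ and $\tau^{(t)}_{K,N'}(0)=t$. Integrating with respect to $\nu$ gives \eqref{E:CD}, and Theorem \ref{T:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Ak} A.~Akdemir, \emph{Monge's transport problem in synthetic Lorentzian spacetimes}, arXiv:2609.17592.

\bibitem{ACCMS} A.~Akdemir, F.~Cavalletti, A.~Colinet, R.~McCann and F.~Santarcangelo, \emph{Independence of synthetic curvature dimension conditions on transport distance exponent}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

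\bibitem{BC} S.~Bianchini and F.~Cavalletti, \emph{The Monge problem for distance cost in geodesic spaces}, Comm. Math. Phys. 318 (2013).

\bibitem{Bo} C.~Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. 6 (1975).

\bibitem{Ca} F.~Cavalletti, \emph{Monge problem in metric measure spaces with Riemannian curvature-dimension condition}, Nonlinear Anal. 99 (2014).

\bibitem{CGS} F.~Cavalletti, N.~Gigli and F.~Santarcangelo, \emph{Displacement convexity of Entropy and the distance cost Optimal Transportation}, Ann. Fac. Sci. Toulouse Math. (6) 30 (2021), 411--427; arXiv:2005.00243.

\bibitem{CH} F.~Cavalletti and M.~Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).

\bibitem{CMi} F.~Cavalletti and E.~Milman, \emph{The globalization theorem for the Curvature-Dimension condition}, Invent. Math. 226 (2021).

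\bibitem{CMa} F.~Cavalletti and A.~Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. 208 (2017).

\bibitem{CMb} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. 19 (2017).

\bibitem{CMc} F.~Cavalletti and A.~Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020).

\bibitem{Gi} N.~Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. 22 (2012).

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kl} B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017).

\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).

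\bibitem{RS} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014).

\bibitem{St} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I, II}, Acta Math. 196 (2006).

\bibitem{Vi} C.~Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
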